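\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\p}{\mathbf{p}}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof of the characterization of fields of covariances
in finite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ciaglia, Di Cosmo and Gonz\'alez-Bravo proved that the continuous fields of
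covariances on finite-dimensional non-commutative probability spaces are
parametrized by a constant $\alpha>0$ and a continuous, strictly positive,
operator monotone function $F$ on $[0,\infty)$. We give a short,
self-contained proof. Tensoring a centred element with a shift matrix removes
its diagonal without changing its covariance norm. The field is therefore
determined by its values on the identity and on off-diagonal matrix units,
and one computation covers all algebras and all states, faithful or not. The
computation does not use continuity, so it also characterizes the
discontinuous fields: they are those for which $F$ jumps at the origin.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}\label{sec:intro}

Requiring a metric on states to contract under statistical operations leaves
little freedom. For probability vectors it leaves only the multiples of the
Fisher--Rao metric, by \v{C}encov's theorem \cite{Cencov}. For faithful
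quantum states it leaves a family indexed by operator monotone functions, by
the work of Morozova, \v{C}encov and Petz \cite{MC,Petz96}. Both results have
dual versions, in which covariances of observables replace metrics
\cite{Nagaoka,GHP}.

Ciaglia, Di Cosmo and Gonz\'alez-Bravo \cite{CDG} brought these dual versions
together. A \emph{field of covariances}, in their terminology, equips the GNS
space of every state $\rho$ on every finite-dimensional $C^*$-algebra with an
inner product $\C_\rho$, in such a way that state-preserving completely
positive unital maps act as contractions. Their main result
\cite[theorem 4.14]{CDG} states that the continuous fields are exactly those
of the form
\begin{equation}\label{eq:main}
\C_\rho(\xi,\eta)=\langle\xi\mid F(\Delta_\rho)\eta\rangle_\rho
+(\alpha-F(1))\,\langle\xi\mid\xi_\I\rangle_\rho\,
\langle\xi_\I\mid\eta\rangle_\rho .
\end{equation}
Here $\Delta_\rho$ is the modular operator, $\alpha>0$, the function
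$F\colon[0,\infty)\to(0,\infty)$ is continuous and is operator monotone on
$(0,\infty)$, and the pair $(\alpha,F)$ is unique.

The proof in \cite{CDG}, the only one we know of, passes through ever larger
classes of states. It treats in turn traces on matrix algebras, rational
tracial states, all tracial states, centralizers, faithful states on $\M_2$
and $\M_2\oplus\mathbb C$, all faithful states, and non-faithful states.
Along the way it uses Schur's lemma, Takesaki's theorem on conditional
expectations, two approximations of states, and a passage through operator
concavity.

We replace this sequence by two observations about \emph{centred} elements,
that is, elements of expectation zero. First, on such elements the
contraction property extends to subunital maps that merely decrease the state
(lemma \ref{lem:comparison}). Second, a centred element $a$ has the same
covariance norm as $a\otimes X$, where $X$ is a cyclic shift matrix
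(proposition \ref{prop:shift}). The matrix $a\otimes X$ has zero diagonal, and
the norm of such a matrix is read off entry by entry. This has the following
consequences.
\begin{itemize}
\item There is no case distinction. Tracial states, degenerate spectra,
vanishing eigenvalues and algebras with several blocks are covered by the same
formula, and no \v{C}encov-type theorem has to be proved first.
\item Operator monotonicity of $F$ is a direct instance of the first
observation.
\item Continuity of the field is not needed to derive \eqref{eq:main}. It is
equivalent to the single condition $F(0)=\lim_{u\downarrow0}F(u)$.
\end{itemize}

The closest argument in the literature is due to Yamagata \cite{Yamagata}. He
characterized, without a continuity assumption, the metrics at positive
definite matrices that contract under trace non-increasing maps and additive
noise. We adapt several of his steps: the comparison of $2\times2$ corners,
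orthogonality by compression, the passage from rational to real homogeneity,
and the block-matrix test for operator monotonicity. He also notes that a
trace non-increasing map can be completed to a channel, which is the
construction behind lemma \ref{lem:comparison}. His hypothesis is stronger
than the one available here. It makes the diagonal matrix units orthogonal, so
that he can evaluate each of them by rotating a $2\times2$ identity block to
an off-diagonal one. For a field of covariances these units are not orthogonal
in general. Proposition \ref{prop:shift} gets around this by applying the
rotation to an entire centred element.

The use of invariance under diagonal unitaries and under tensor amplification
goes back to \cite{MC,Petz96}, and both appear in \cite{CDG}. For the converse
implication we keep the strategy of \cite{CDG}, which is Petz's \cite{Petz86}
and rests on an inequality of Hansen \cite{Hansen}. All these steps are proved
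below. Beyond linear algebra, we quote only the structure theorem for
finite-dimensional $C^*$-algebras and the Kadison--Schwarz inequality
\cite{Blackadar}.

\medskip
\noindent\textbf{Structure of the paper.}
Section \ref{sec:ncp} fixes the notation and proves two known inequalities
needed for the converse implication. Section \ref{sec:fields} recalls the
definition of a field of covariances and extends its contraction property. In
section \ref{sec:char}, proposition \ref{prop:offdiag} treats matrices with
zero diagonal, proposition \ref{prop:shift} reduces centred elements to that
case, and proposition \ref{prop:F} produces $F$. Theorem \ref{thm:main} then
gives the characterization. Section \ref{sec:conclusions} comments on infinite
dimensions.

\section{Operator algebras and non-commutative probability spaces}
\label{sec:ncp}

The objects of the category $\mathsf{fNCP}$ are the pairs $(\A,\rho)$, where
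$\A$ is a finite-dimensional $C^*$-algebra and $\rho$ is a state on it. A
morphism from $(\A,\rho)$ to $(\B,\sigma)$ is given by a completely positive
unital (CPU) map $\Phi\colon\B\to\A$ that is \emph{state-preserving}, meaning
$\rho\circ\Phi=\sigma$.

\subsection{States and the modular operator}

Write $\A$ as a direct sum of matrix algebras and diagonalize the density of
$\rho$ in each summand. Up to isomorphism, the object is then in
\emph{diagonal form}: the algebra $\A\subseteq\M_n$ is spanned by the matrix
units $e_{jk}$ with $j\sim k$, for some equivalence relation $\sim$ on the
indices, and
\[
\rho(a)=\Tr(\varrho a),\qquad \varrho=\sum_j p_je_{jj}.
\]
We call the numbers $p_j\ge0$ the \emph{weights}. Let $\p$ be the support
projection of $\varrho$, and let $\varrho^+$ be the inverse of $\varrho$ in
$\p\A\p$.

The GNS space $\Hs_\rho$ is the quotient of $\A$ by $\{a:a\p=0\}$. The class
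of $a$ is written $\xi_a$, so that $\xi_a=\xi_{a\p}$, and the inner product is
$\langle\xi_a\mid\xi_b\rangle_\rho=\rho(a^\dagger b)$. As in \cite{CDG}, the
\emph{modular operator} is the positive operator defined by
\begin{equation}\label{eq:modular}
\langle\xi_b\mid\Delta_\rho\xi_a\rangle_\rho=\rho(a\p b^\dagger),
\qquad\text{or equivalently}\qquad
\Delta_\rho\xi_a=\xi_{\varrho a\varrho^+}.
\end{equation}
In particular $\Delta_\rho\xi_\I=\xi_\I$. In diagonal form, the vectors
$\xi_{e_{jk}}$ with $j\sim k$ and $p_k>0$ form an orthogonal basis of
eigenvectors, with squared norms $p_k$ and eigenvalues $p_j/p_k$. Hence, for
any function $F$ on $[0,\infty)$,
\begin{equation}\label{eq:entries}
\langle\xi_a\mid F(\Delta_\rho)\xi_a\rangle_\rho
=\sum_{j,k\,:\,p_k>0}p_kF(p_j/p_k)\,|a_{jk}|^2 .
\end{equation}

\subsection{Completely positive maps and operator monotone functions}

A CPU map satisfies the Kadison--Schwarz inequality
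$\Phi(b)^\dagger\Phi(b)\le\Phi(b^\dagger b)$. If $\rho\circ\Phi=\sigma$, it
follows that $\tilde\Phi\xi_b=\xi_{\Phi(b)}$ defines a contraction
$\tilde\Phi\colon\Hs_\sigma\to\Hs_\rho$.

\begin{lemma}[{cf.\ \cite[lemma 2.3]{CDG}}]\label{lem:modular}
For every state-preserving CPU map,
$\tilde\Phi^*\Delta_\rho\tilde\Phi\le\Delta_\sigma$.
\end{lemma}

\begin{proof}
Every vector of $\Hs_\sigma$ is $\xi_b$ for some $b$ with $b=b\p_\sigma$. For
such $b$,
\[
\langle\xi_{\Phi(b)}\mid\Delta_\rho\xi_{\Phi(b)}\rangle_\rho
=\rho\bigl(\Phi(b)\p_\rho\Phi(b)^\dagger\bigr)
\le\rho\bigl(\Phi(b)\Phi(b)^\dagger\bigr)
\le\sigma(bb^\dagger)
=\langle\xi_b\mid\Delta_\sigma\xi_b\rangle_\sigma .\qedhere
\]
\end{proof}

Let $\mathcal F$ be the set of functions $F\colon[0,\infty)\to(0,\infty)$ that
are continuous on $(0,\infty)$ and satisfy $F(A)\le F(B)$ for all matrices
$0\le A\le B$. The functions that occur in the theorem of \cite{CDG} are
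precisely the members of $\mathcal F$ that are continuous at $0$. Indeed, for
a continuous $F$, monotonicity on positive definite matrices extends to
positive semidefinite ones by adding $\varepsilon\I$ and letting
$\varepsilon\downarrow0$.

The next lemma is Hansen's inequality \cite{Hansen}, with its dilation proof
arranged to allow a jump at $0$.

\begin{lemma}\label{lem:hansen}
Let $F\in\mathcal F$, and let $V\colon\Hs\to\mathcal K$ be a contraction
between finite-dimensional Hilbert spaces. If $A\ge0$ and $V^*AV\le B$, then
$V^*F(A)V\le F(B)$.
\end{lemma}

\begin{proof}
The map $Wx=Vx\oplus(\I-V^*V)^{1/2}x$ is an isometry into
$\mathcal K\oplus\Hs$, and $A'=A\oplus0$ satisfies $W^*A'W\le B$. Let
$\varepsilon>0$ and $c=(1+\varepsilon^{-1})\|A\|$. For $x\in\Hs$ and
$y\perp W\Hs$, the Cauchy--Schwarz inequality gives
\[
\langle Wx+y\mid A'(Wx+y)\rangle
\le(1+\varepsilon)\langle x\mid Bx\rangle+c\|y\|^2 .
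\]
Thus $A'\le(1+\varepsilon)WBW^*+c(\I-WW^*)$. Applying $F$, compressing by $W$
and using $F(0)>0$, we get
\[
V^*F(A)V\le W^*F(A')W\le F\bigl((1+\varepsilon)B\bigr).
\]
As $\varepsilon\downarrow0$ the last term tends to $F(B)$, because a zero
eigenvalue of $B$ does not move and $F$ is continuous at the other
eigenvalues.
\end{proof}

\section{Fields of covariances}\label{sec:fields}

In \cite{CDG}, a field of covariances is a contravariant functor from
$\mathsf{fNCP}$ to Hilbert spaces and contractions, whose action on morphisms
is prescribed to be $\Phi\mapsto\tilde\Phi$. It therefore amounts to the
following data.

\begin{definition}[Field of covariances]\label{def:field}
A \emph{field of covariances} assigns to each object $(\A,\rho)$ an inner
product $\C_\rho$ on the vector space $\Hs_\rho$. The quadratic forms
$Q_\rho(a):=\C_\rho(\xi_a,\xi_a)$ are required to satisfy
\begin{equation}\label{eq:mono}
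Q_\rho(\Phi(b))\le Q_\sigma(b)\qquad(b\in\B)
\end{equation}
for every CPU map $\Phi\colon\B\to\A$ with $\rho\circ\Phi=\sigma$.
\end{definition}

\begin{definition}[Continuity]\label{def:cont}
A sequence of faithful states $\rho_n\to\rho$ on $\A$ is
\emph{support-compatible} if the modular flow of each $\rho_n$ fixes the
support projection $\p$ of $\rho$. Since this flow is conjugation by the
imaginary powers of the density $\varrho_n$, the condition says that
$[\varrho_n,\p]=0$. A field is \emph{continuous} if
$Q_{\rho_n}(a\p)\to Q_\rho(a)$ for every object $(\A,\rho)$, every such
sequence and every $a\in\A$.
\end{definition}

Fix a field of covariances, not assumed continuous. We call $a$ and $b$
\emph{orthogonal} if $\C_\rho(\xi_a,\xi_b)=0$, and we call $a$ \emph{centred}
if $\rho(a)=0$. Two elementary facts will be used repeatedly.
\begin{itemize}
\item[(I)] If $\Phi$ has a state-preserving CPU left inverse, then
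\eqref{eq:mono} is an equality, as one sees by applying it to both maps. This
covers state-preserving $*$-isomorphisms, so we may always pass to diagonal
form.
\item[(O)] If $Q_\rho(a)\le Q_\rho(a+zb)$ for all $z\in\mathbb C$, then $a$
and $b$ are orthogonal, because the term of first order in $z$ must vanish.
\end{itemize}

\begin{lemma}\label{lem:identity}
There is $\alpha>0$ such that
$Q_\rho(a)=\alpha|\rho(a)|^2+Q_\rho(a-\rho(a)\I)$ for every object $(\A,\rho)$
and every $a\in\A$.
\end{lemma}

\begin{proof}
The unital embedding $\mathbb C\to\A$ has the left inverse $\rho$. By (I), the
number $\alpha=Q_\rho(\I)>0$ is the same for all objects. The map
$a\mapsto\rho(a)\I$ is CPU and preserves $\rho$, so
$Q_\rho(\I)\le Q_\rho(\I+zb)$ for all centred $b$ and all $z\in\mathbb C$. By
(O), $\I$ is orthogonal to every centred element.
\end{proof}

\begin{lemma}[Comparison]\label{lem:comparison}
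Let $(\A,\rho)$ and $(\B,\sigma)$ be objects, and let $\Psi\colon\B\to\A$ be
completely positive with $\Psi(\I)\le\I$ and $\rho\circ\Psi\le\sigma$. If $b$
and $\Psi(b)$ are both centred, then $Q_\rho(\Psi(b))\le Q_\sigma(b)$.
\end{lemma}

\begin{proof}
Put $d=\I-\Psi(\I)\ge0$. The positive functional $\sigma-\rho\circ\Psi$ takes
the value $\rho(d)$ at $\I$ and vanishes at $b$. It therefore equals
$\rho(d)\,\nu$ for some state $\nu$ with $\nu(b)=0$. (If $\rho(d)=0$, the
functional is zero and we take $\nu=\sigma$.) The map
$\Phi=\Psi+\nu(\cdot)\,d$ is CPU, with $\rho\circ\Phi=\sigma$ and
$\Phi(b)=\Psi(b)$. Now apply \eqref{eq:mono}.
\end{proof}

\section{Characterization of fields of covariances}\label{sec:char}

By lemma \ref{lem:identity}, it remains to determine $Q_\rho$ on centred
elements.

\subsection{Elements with zero diagonal}

On the triangle $T=\{(s,t):s,t\ge0,\ s+t\le1\}$, define
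\[
m(s,t):=Q_\rho(e_{12}),\qquad\text{where $\A=\M_2\oplus\mathbb C$ and $\rho$
has weights $(s,t,1-s-t)$.}
\]
Since $\rho(e_{12}^\dagger e_{12})=t$, we have $m(s,0)=0$, and $m(s,t)>0$ for
$t>0$.

\begin{proposition}\label{prop:offdiag}
The function $m$ is nondecreasing in each variable. If $(\A,\rho)$ is in
diagonal form and $a\in\A$ has zero diagonal, then
\[
Q_\rho(a)=\sum_{j\ne k}m(p_j,p_k)\,|a_{jk}|^2 .
\]
\end{proposition}

\begin{proof}
Let $(\B,\sigma)$ be a second object in diagonal form, with weights $q_l$.
Take off-diagonal matrix units $e_{jk}\in\A$ and $e_{lr}\in\B$ with
$p_j\le q_l$ and $p_k\le q_r$. The map
\[
\Psi(b)=b_{ll}e_{jj}+b_{lr}e_{jk}+b_{rl}e_{kj}+b_{rr}e_{kk}
\]
copies a $2\times2$ principal submatrix, so it is completely positive and
$\Psi(\I)\le\I$. For $b\ge0$ we have
$\rho(\Psi(b))=p_jb_{ll}+p_kb_{rr}\le\sigma(b)$. Off-diagonal units are
centred, so lemma \ref{lem:comparison} gives
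$Q_\rho(e_{jk})\le Q_\sigma(e_{lr})$. This shows that $m$ is nondecreasing.
Used in both directions with equal weights, it shows that
$Q_\rho(e_{jk})=m(p_j,p_k)$.

Conjugation by a diagonal unitary $\sum_jz_je_{jj}$ preserves $\rho$, and
hence $\C_\rho$ by (I). It multiplies $e_{jk}$ by $z_j\bar z_k$. Distinct
ordered pairs $(j,k)$ with $j\ne k$ give distinct functions $z_j\bar z_k$ on
the torus, so the off-diagonal units are mutually orthogonal.
\end{proof}

\subsection{Centred elements}

The main step is to move the diagonal of a centred element off the diagonal.

\begin{proposition}\label{prop:shift}
If $(\A,\rho)$ is in diagonal form, $a\in\A$ is centred and $N\ge2$, then
\begin{equation}\label{eq:shift}
Q_\rho(a)=N\sum_{j,k}m\Bigl(\frac{p_j}N,\frac{p_k}N\Bigr)|a_{jk}|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Equip $\A\otimes\M_N$ with the state $\omega=\rho\otimes\tau$, where $\tau$ is
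the normalized trace. This object is in diagonal form, and the index $(j,r)$
has weight $p_j/N$. Let $f_{rs}$, with $r,s\in\mathbb Z/N\mathbb Z$, be the
matrix units of $\M_N$.

The elements $a\otimes f_{rr}$ are centred. Compression by the projection
$\I\otimes f_{rr}$, which commutes with the density of $\omega$, satisfies the
hypotheses of lemma \ref{lem:comparison}. For $s\ne r$ and $z\in\mathbb C$ it
sends $a\otimes f_{rr}+z\,a\otimes f_{ss}$ to $a\otimes f_{rr}$. By (O), the
elements $a\otimes f_{rr}$ are mutually orthogonal.

Consider the clock and shift matrices
\[
Z=\sum_re^{2\pi ir/N}f_{rr},\qquad X=\sum_rf_{r+1,r}.
\]
The discrete Fourier transform provides a unitary $U$ with $X=UZU^\dagger$. We
obtain
\begin{equation}\label{eq:chain}
Q_\rho(a)=Q_\omega(a\otimes\I)=\sum_rQ_\omega(a\otimes f_{rr})
=Q_\omega(a\otimes Z)=Q_\omega(a\otimes X).
\end{equation}
The first equality is (I), since $b\mapsto b\otimes\I$ has the left inverse
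$\mathrm{id}\otimes\tau$. The next two follow from orthogonality. The last is
(I) for conjugation by $\I\otimes U$.

The matrix $a\otimes X$ has zero diagonal. It carries $a_{jk}$ in the $N$
positions $((j,r+1),(k,r))$ and has no other entries. Proposition
\ref{prop:offdiag} now gives \eqref{eq:shift}.
\end{proof}

\subsection{The operator monotone function}

\begin{proposition}\label{prop:F}
There is $F\in\mathcal F$ such that
\begin{equation}\label{eq:centred}
Q_\rho(a)=\langle\xi_a\mid F(\Delta_\rho)\xi_a\rangle_\rho
\end{equation}
for every object $(\A,\rho)$ and every centred $a\in\A$.
\end{proposition}

\begin{proof}
\emph{The formula.} Taking $a=e_{12}\in\M_2\oplus\mathbb C$ in
\eqref{eq:shift} gives $m(s,t)=Nm(s/N,t/N)$ on $T$, an identity that is also
true for $N=1$. For rational $\lambda=M/N\in(0,1]$ it follows that
\begin{equation}\label{eq:homog}
m(\lambda s,\lambda t)=M\,m(s/N,t/N)=\lambda\,m(s,t).
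\end{equation}
Since $m$ is nondecreasing, the outer terms agree for all real
$\lambda\in(0,1]$. Define
\[
F(u):=(1+u)\,m\Bigl(\frac u{1+u},\frac1{1+u}\Bigr)>0\qquad(u\ge0).
\]
Homogeneity with $\lambda=s+t$ gives $m(s,t)=tF(s/t)$ for $t>0$. As
$m(s,0)=0$, the right-hand sides of \eqref{eq:shift} and \eqref{eq:entries}
coincide. This proves \eqref{eq:centred}.

\emph{Continuity on $(0,\infty)$.} Because $tF(s/t)$ is nondecreasing in $s$
and in $t$, the function $F(u)$ is nondecreasing and $F(u)/u$ is
nonincreasing. So $F(u)\le F(v)\le(v/u)F(u)$ for $0<u\le v$, and continuity
follows.

\emph{Operator monotonicity.} Let $0\le A\le B$ in $\M_n$ and put
$c=(1+\Tr B)^{-1}$. For $D\in\{A,B\}$, let $\rho_D$ be the state on
$\M_{n+1}\oplus\mathbb C$ with density
\[
c\begin{pmatrix}D&0\\0&1\end{pmatrix}\oplus c\Tr(B-D).
\]
For $v\in\mathbb C^n$, consider the centred element
\[
x_v=\begin{pmatrix}0&v\\0&0\end{pmatrix}\oplus0 .
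\]
We have $\langle\xi_{x_v}\mid\xi_{x_w}\rangle_{\rho_D}=c\langle v\mid w\rangle$,
and \eqref{eq:modular} gives $\Delta_{\rho_D}\xi_{x_v}=\xi_{x_{Dv}}$. Hence
$Q_{\rho_D}(x_v)=c\langle v\mid F(D)v\rangle$ by \eqref{eq:centred}. The map
$\Psi(b\oplus z)=b\oplus0$ fixes $x_v$, and $\rho_A\circ\Psi\le\rho_B$ because
$A\le B$. Lemma \ref{lem:comparison} yields
$Q_{\rho_A}(x_v)\le Q_{\rho_B}(x_v)$ for all $v$, that is, $F(A)\le F(B)$.
\end{proof}

\subsection{The characterization theorem}

\begin{theorem}\label{thm:main}
A family of forms $\C_\rho$ is a field of covariances on $\mathsf{fNCP}$ if
and only if it is given by \eqref{eq:main} with $\alpha>0$ and
$F\in\mathcal F$. The pair $(\alpha,F)$ is unique, and the field is continuous
if and only if $F$ is continuous at $0$.

In particular, \eqref{eq:main} is a bijection from the pairs $(\alpha,F)$,
with $\alpha>0$ and $F\colon[0,\infty)\to(0,\infty)$ continuous and operator
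monotone on $(0,\infty)$, onto the continuous fields of covariances.
\end{theorem}

\begin{proof}
Write $a_0=a-\rho(a)\I$. The unit vector $\xi_\I$ is fixed by $\Delta_\rho$,
and $\langle\xi_\I\mid\xi_{a_0}\rangle_\rho=0$. By polarization,
\eqref{eq:main} is therefore equivalent to either of the equalities
\begin{align}
Q_\rho(a)&=\langle\xi_a\mid F(\Delta_\rho)\xi_a\rangle_\rho
+(\alpha-F(1))|\rho(a)|^2,\label{eq:Q1}\\
Q_\rho(a)&=\langle\xi_{a_0}\mid F(\Delta_\rho)\xi_{a_0}\rangle_\rho
+\alpha|\rho(a)|^2.\label{eq:Q2}
\end{align}

\emph{Necessity.} Every field satisfies \eqref{eq:Q2}, by lemma
\ref{lem:identity} and proposition \ref{prop:F}.

\emph{Sufficiency.} Let $\alpha>0$ and $F\in\mathcal F$. The form $\C_\rho$ is
positive definite by \eqref{eq:Q2}. For a state-preserving CPU map $\Phi$,
lemmas \ref{lem:modular} and \ref{lem:hansen} give
$\tilde\Phi^*F(\Delta_\rho)\tilde\Phi\le F(\Delta_\sigma)$. Together with
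$\rho(\Phi(b))=\sigma(b)$ and \eqref{eq:Q1}, this proves \eqref{eq:mono}.

\emph{Uniqueness.} For $u\ge0$, let $\sigma_u$ be the state on $\M_2$ with
weights $\bigl(\frac u{1+u},\frac1{1+u}\bigr)$. Then
\begin{equation}\label{eq:recover}
\alpha=Q_{\sigma_u}(\I),\qquad F(u)=(1+u)\,Q_{\sigma_u}(e_{12}).
\end{equation}

\emph{Continuity.} If $u_n\downarrow0$, the sequence $\sigma_{u_n}$ is
support-compatible for $\sigma_0$, whose support $\p=e_{22}$ satisfies
$e_{12}\p=e_{12}$. For a continuous field, \eqref{eq:recover} thus gives
$F(u_n)\to F(0)$.

Conversely, let $F$ be continuous on $[0,\infty)$ and let $\rho_n\to\rho$ be
support-compatible. Since $\varrho_n$ commutes with $\p$, the element
$\varrho_n^{-1}\p$ is the inverse of $\varrho_n\p$ in $\p\A\p$, and so it
converges to $\varrho^+$. On the fixed space $\A\p$, with the Hilbert--Schmidt
inner product, define
\[
D_n(y)=\varrho_n\,y\,\varrho_n^{-1}\p,\qquad D(y)=\varrho\,y\,\varrho^+ .
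\]
Each of these is a product of two commuting positive operators, hence
positive, and $D_n\to D$. Consequently $F(D_n)\to F(D)$. By
\eqref{eq:modular}, for $y\in\A\p$ we have $\Delta_{\rho_n}\xi_y=\xi_{D_n(y)}$
and $\Delta_\rho\xi_y=\xi_{D(y)}$. With $y=a\p$, equation \eqref{eq:Q1} gives
\[
Q_{\rho_n}(y)=\rho_n\bigl(y^\dagger F(D_n)(y)\bigr)
+(\alpha-F(1))|\rho_n(y)|^2\longrightarrow Q_\rho(y)=Q_\rho(a).\qedhere
\]
\end{proof}

\begin{remark}[On the continuity hypothesis]
Discontinuous fields exist. If $F(0)=1$ and $F(u)=2$ for $u>0$, then $F(A)-\I$
is the support projection of $A$, which is monotone in $A\ge0$. Hence
$F\in\mathcal F$, and the continuity hypothesis cannot be dropped from the
statement in \cite{CDG}. On the other hand, every field is continuous at
faithful states. There the operator $D$ above is invertible, so only the
continuity of $F$ on $(0,\infty)$ is used.
\end{remark}

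\begin{remark}[On tracial states]
Suppose that a field is given only on the full subcategory of tracial states.
In diagonal form these are the states with $p_j=p_k$ whenever $j\sim k$. The
proofs of lemmas \ref{lem:identity} and \ref{lem:comparison}, of propositions
\ref{prop:offdiag} and \ref{prop:shift}, and of \eqref{eq:homog} stay within
this subcategory, and involve only the values $m(s,s)$. They give
$m(s,s)=\beta s$ for some $\beta>0$, and therefore
\[
Q_\rho(a)=\beta\rho(a^\dagger a)+(\alpha-\beta)|\rho(a)|^2 .
\]
Thus the continuity hypothesis in the tracial characterization
\cite[theorem 4.5]{CDG} is redundant.
\end{remark}

\section{Conclusions and future work}\label{sec:conclusions}

A field of covariances is determined by the constant $\alpha$ and by the norm
$m(s,t)$ of one off-diagonal matrix unit. The single identity \eqref{eq:shift}
accounts both for the diagonal entries and for the homogeneity of $m$, and the
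comparison lemma turns $m$ into an operator monotone function.

The extension to infinite-dimensional algebras, proposed in \cite{CDG}, is not
addressed here. Lemmas \ref{lem:identity} and \ref{lem:comparison} and the
equalities \eqref{eq:chain} make no use of the dimension of the unital algebra
$\A$. Proposition \ref{prop:offdiag} does, through its basis of matrix units,
and would need a substitute when the modular operator has continuous spectrum.

\end{document}
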